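\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{dotless}{}{}{\itshape}{}{\bfseries}{}{1em}{}
\theoremstyle{dotless}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\renewenvironment{proof}{\par\smallskip\noindent\textsc{Proof \;---\;}}{\hfill$\square$\par\medskip}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fit}{Fit}
\newcommand{\F}{\mathbf F}
\newcommand{\op}{\mathrm{op}}
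\newcommand{\st}{\mathbin{\star}}
\newcommand{\X}{\mathfrak X}

\title{The Exact Extent of the Failure of Byott's Conjecture\\ for Finite Skew Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finite group is a quotient of the multiplicative group of a finite skew brace with soluble additive group if and only if all its non-abelian composition factors are isomorphic to $\PSL_2(7)$. We also prove that Byott's conjecture fails in order $n$ if and only if $2^3\cdot3^7\cdot7^8$ divides $n$, and that there are exactly two counterexamples of least order.
\end{abstract}

\noindent{\small\textit{Mathematics Subject Classification (2020).} 16T25, 20D10, 20B35, 12F10.\par}
\smallskip
\noindent{\small\textit{Keywords.} Skew brace, regular subgroup, holomorph, Hopf--Galois structure, composition factor, soluble group.\par}

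\section{Introduction}

Let $G$ be a regular subgroup of the holomorph $\Hol(N)=N\rtimes\Aut(N)$ of a finite soluble group $N$. Byott's conjecture, which goes back to \cite{Byott2015}, predicted that $G$ is soluble. Di Matteo, Ferrara and Trombetti \cite{DFT} refuted it with an example of order
$$
 n_0=2^3\cdot3^7\cdot7^8=100860958296
$$
in which $G$ maps onto $\PSL_2(7)$. This leaves two questions: which groups can be involved in $G$, and for which orders does the conjecture fail? We answer both.

We work with skew braces \cite{GV}. A \emph{skew brace} $(B,+,\circ)$ consists of two group structures on a set $B$, related by $a\circ(b+c)=(a\circ b)-a+(a\circ c)$. The multiplicative group $(B,\circ)$ acts on the additive group $(B,+)$ through the automorphisms $\lambda_a(x)=-a+(a\circ x)$. The maps $x\mapsto a\circ x$ form a regular subgroup of $\Hol(B,+)$, and every regular subgroup of a holomorph arises in this way. Moreover, a Galois extension with group $G$ has a Hopf--Galois structure of type $N$ exactly when some skew brace has additive group $N$ and multiplicative group $G$; see the appendix of \cite{SV}. Our results therefore also determine the degrees of the insoluble Galois extensions having a Hopf--Galois structure of soluble type, and the quotients of their Galois groups. By a \emph{counterexample} we always mean a finite skew brace with soluble additive group and insoluble multiplicative group.

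Several restrictions on counterexamples were known. Their order exceeds $2000$ and is not cube-free \cite{TQ}, and it is divisible by $3$ \cite{GN}. Byott \cite{Byott2024} proved that, in a counterexample with no smaller counterexample as a subbrace, every non-abelian composition factor of $(B,\circ)$ is isomorphic to $\PSL_2(7)$. For an arbitrary counterexample he deduced that $\PSL_2(7)$ is a section of $(B,\circ)$, so that $168$ divides $|B|$; this does not exclude other composition factors. After \cite{DFT} appeared, Damele \cite{Damele} proved that the additive group of a counterexample cannot have nilpotent derived subgroup.

Our proofs build on three of these papers. In Section~\ref{sec:factors} we follow the strategy of \cite{Byott2024}, which combines Clifford theory with a theorem of Guralnick \cite{Gur}, but we dispense with the hypothesis that point stabilizers are soluble. The classification of finite simple groups enters through \cite{Gur}. Section~\ref{sec:construction} develops the induced cocycles of \cite{DFT} into a construction that can be iterated. It makes no use of the classification, and it also covers groups such as $\operatorname{PGL}_2(7)$, to which the natural module of $\GL_3(2)$ does not extend. Section~\ref{sec:orders} combines a bound on the dimensions of chief factors with the determinant characters of \cite{Damele}. The lower bound on the Fitting length in (A) below comes out of this argument, but it can also be read off from \cite[Theorem~3.2]{Byott2024} and \cite[Proposition~2.3]{Damele}. Section~\ref{sec:smallest} deals with order $n_0$. No machine computation is used.

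A \emph{section} of a group is a quotient of a subgroup. The \emph{opposite} $B^{\op}$ of a skew brace $B$ is obtained by reversing $+$ and keeping $\circ$; see \cite{KT}. All groups are finite.

\bigskip
\noindent\textbf{Main Theorem}
{\itshape
\begin{itemize}
\item[\textup{(A)}] For a finite group $X$ the following are equivalent.
\begin{itemize}
\item[\textup{(i)}] $X$ is a section of the multiplicative group of a finite skew brace with soluble additive group.
\item[\textup{(ii)}] Every non-abelian composition factor of $X$ is isomorphic to $\PSL_2(7)$.
\item[\textup{(iii)}] There is a finite skew brace $B$ such that $(B,+)$ is soluble of Fitting length at most $3$ and $(B,\circ)\simeq H\rtimes X$ with $H$ soluble.
\end{itemize}
For no insoluble $X$ can the bound $3$ in \textup{(iii)} be lowered.
\item[\textup{(B)}] There is a skew brace of order $n$ with soluble additive group and insoluble multiplicative group if and only if $2^3\cdot3^7\cdot7^8$ divides $n$.
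\item[\textup{(C)}] Up to isomorphism there are exactly two such skew braces of order $2^3\cdot3^7\cdot7^8$, namely the example of \cite{DFT} and its opposite.
\end{itemize}}

\section{Composition factors}\label{sec:factors}

Put $E=\F_2^3$ and $L=\GL(E)\simeq\PSL_2(7)$, and let $F$ be the non-abelian group of order $21$. We use the following standard facts \cite{Atlas}. The maximal subgroups of $L$ are isomorphic to $\Sym(4)$ or to $F$, and $|\Out(L)|=2$. The non-trivial irreducible $\F_2L$-modules are well known to have dimension $3$ or $8$. The complements to $E$ in $\AGL(E)=E\rtimes L$ form two classes under conjugation by $E$: the eight point stabilizers, and eight transitive subgroups (see \cite[Section~4]{Byott2024}). We fix a transitive complement $\widehat L$. Its point stabilizers are isomorphic to $F$.

Let $\X$ be the class of groups whose non-abelian composition factors are all isomorphic to $L$. It is closed under quotients and extensions. It is also closed under subgroups, because the proper subgroups of $L$ are soluble.

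\begin{theo}[Guralnick \cite{Gur}]\label{thm:gur}
Let $T$ be a non-abelian simple group with a subgroup $H$ of prime-power index $p^a>1$. Then one of the following holds.
\begin{itemize}
\item[\textup{(a)}] $T=\Alt(p^a)$ and $H\simeq\Alt(p^a-1)$.
\item[\textup{(b)}] $T=\PSL_n(q)$, $H$ is the stabilizer of a line or a hyperplane, and $p^a=(q^n-1)/(q-1)$.
\item[\textup{(c)}] $(T,p^a)$ is $(\PSL_2(11),11)$, $(M_{11},11)$, $(M_{23},23)$ or $(\PSU_4(2),27)$.
\end{itemize}
\end{theo}

The least index of a proper subgroup of $\PSL_n(q)$ is $(q^n-1)/(q-1)$, unless $(n,q)$ is $(2,5)$, $(2,7)$, $(2,9)$, $(2,11)$ or $(4,2)$; see \cite[Table~5.2.A]{KL}. In cases (a) and (c) the least index is $p^a$; see \cite{Atlas} for (c). Hence, in the situation of Theorem~\ref{thm:gur},
\begin{equation}\label{eq:min-degree}
 \text{if $T$ has a proper subgroup of index less than $p^a$, then $T\simeq L$ and $p^a=8$.}
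\end{equation}

\begin{lem}\label{lem:H1}
Let $J=J_1J_2$ with $[J_1,J_2]=1$, and let $W$ be an irreducible $\F_pJ$-module on which both $J_1$ and $J_2$ act non-trivially. Then $H^1(J,W)=0$.
\end{lem}

\begin{proof}
Both $J_i$ are normal, so $C_W(J_i)=0$. By inflation--restriction, $H^1(J,W)$ embeds in the space of $J_2$-fixed points of $H^1(J_1,W)$. The group $J_2$ acts on cocycles $J_1\to W$ through their values, so $H^1(J_1,W)$ is a section of a direct sum of copies of the $J_2$-module $W$. By Clifford's theorem this module is semisimple, and it has no trivial constituent. Hence there are no non-zero fixed points.
\end{proof}

For groups with soluble point stabilizers, the next result is essentially Byott's classification of irreducible solutions in \cite{Byott2024}.

\begin{prop}\label{prop:affine}
Let $V\ne0$ be a finite $\F_p$-space, and let $G\le\AGL(V)$ be a transitive group whose linear action on $V$ is irreducible. Then one of the following holds.
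\begin{itemize}
\item[\textup{(1)}] $G$ contains all translations.
\item[\textup{(2)}] $G$ contains no non-trivial translation, $|V|=2^{3r}$ for some $r\geq 1$, and $G$ has a transitive normal subgroup isomorphic to $L^r$.
\end{itemize}
\end{prop}

\begin{proof}
Write the affine action as $g\st v=gv+c(g)$, where $c$ is a cocycle. Suppose that (1) fails. The translations in $G$ form a submodule of $V$, so they are trivial and the linear action is faithful. Thus $O_p(G)=1$, and $C_V(J)=0$ for every non-trivial normal subgroup $J$ of $G$.

Let $R$ be a minimal normal subgroup of $G$. Its affine orbits have a common length, which is a power of $p$ greater than $1$. Hence $R$ has no affine fixed point and $p$ divides $|R|$. As $O_p(G)=1$, we have $R=T_1\times\dots\times T_r$, with each $T_i$ isomorphic to a non-abelian simple group $T$.

If $C=C_G(R)$ were non-trivial, then Clifford's theorem and Lemma~\ref{lem:H1} would give $H^1(RC,V)=0$, and $RC$ would have an affine fixed point. So $C=1$, and $G/R$ embeds in $\Out(T)\wr\Sym(r)$.

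The irreducible $R$-summands of $V$ are conjugate under $G$, so the number of factors $T_i$ acting non-trivially is the same on all of them. This number is positive. Since $H^1(R,V)\neq0$, it equals $1$ by Lemma~\ref{lem:H1}. Therefore
$$
 V=V_1\oplus\dots\oplus V_r,
$$
where $V_i=[V,T_i]$ is a sum of non-trivial irreducible $T_i$-modules and is centralized by $T_j$ for $j\ne i$. The $V_i$ have a common dimension $d$. For $j\ne i$, the $V_i$-component of $c|_{T_j}$ is a homomorphism, hence zero. Thus the affine action of $R$ is the product of affine actions of the $T_i$ on the $V_i$.

The $R$-orbits have equal length and the $T_i$ are conjugate in $G$. Hence there is $a\geq1$ such that, for every $i$, all affine orbits of $T_i$ on $V_i$ have length $p^a$. In particular Theorem~\ref{thm:gur} applies. The group $G/R$ permutes the $p^{(d-a)r}$ orbits of $R$ transitively, so this number divides $|\Out(T)|^r\,r!$. Since $p^r$ does not divide $r!$, we obtain
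\begin{equation}\label{eq:out}
 p^{d-a}\ \text{ divides }\ |\Out(T)|.
\end{equation}

If $d=a$, then $R$ is transitive. Moreover $T_1$ acts linearly and non-trivially on the $p^a-1$ non-zero vectors of $V_1$. By \eqref{eq:min-degree} we have $T\simeq L$ and $p^d=8$, so (2) holds.

Suppose that $d>a$, so that $p$ divides $|\Out(T)|$. This excludes case (c), where $p$ is odd and $|\Out(T)|\le2$. In case (b), write $q=s^f$ with $s$ prime; then $|\Out(T)|$ divides $2nf$. A primitive prime divisor of $s^{nf}-1$ would divide $(q^n-1)/(q-1)$, and so would equal $p$. It would also exceed $nf$, and so could not divide $2nf$. Thus there is no such divisor. By Zsigmondy's theorem \cite{Zs}, either $q^n=2^6$, or $n=2$ and $q$ is a Mersenne prime. In the first case $T=\PSL_2(8)$ and $p^a=9$, and \eqref{eq:out} gives $d=3$. This is impossible, because $7$ does not divide $|\GL_3(3)|$.

Hence $T$ is $\Alt(2^a)$ or $\PSL_2(2^a-1)$, with $p=|\Out(T)|=2$ and $d=a+1$. In both groups the subgroups of index $2^a$ are maximal and form a single conjugacy class. Now $T_1$ has two affine orbits on $V_1$, so the stabilizer $H$ of $0$ also fixes a point $v$ of the other orbit. The affine and linear actions agree on $H$, and $C_{V_1}(T_1)=0$. Hence the linear orbit of $v$ has length $2^a$. The remaining $2^a-1$ non-zero vectors are permuted non-trivially by $T_1$, so \eqref{eq:min-degree} gives $T\simeq L$ and $d=4$. But $V_1$ is a direct sum of modules of dimension $3$ or $8$, a contradiction.
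\end{proof}

Let $B$ be a skew brace, and put $N=(B,+)$ and $G=(B,\circ)$. We call a subgroup $M$ of $N$ \emph{invariant} if it is normal in $N$ and stable under all $\lambda_g$; equivalently, if it is normal in $N\rtimes_\lambda G$. Such an $M$ is a subbrace. The group $G$ acts transitively on $N/M$ by
\begin{equation}\label{eq:quotient-action}
 g\st(x+M)=g+\lambda_g(x)+M,
\end{equation}
and the stabilizer of the zero coset is $(M,\circ)$. If $N$ is soluble and $M$ is maximal among the proper invariant subgroups, then $N/M$ is an irreducible $\F_pG$-module for some prime $p$. Proposition~\ref{prop:affine} then applies to the group induced by \eqref{eq:quotient-action}.

\begin{theo}\label{thm:factors}
If $B$ is a finite skew brace and $(B,+)$ is soluble, then $(B,\circ)\in\X$.
\end{theo}

\begin{proof}
We use induction on $|B|$, and may assume $|B|>1$. Let $M$ be a maximal invariant subgroup and let $K$ be the kernel of \eqref{eq:quotient-action}. By induction $(M,\circ)\in\X$, and hence $K\in\X$. By Proposition~\ref{prop:affine}, $G/K$ has a transitive normal subgroup $R/K\in\X$. Transitivity gives $G=R\circ M$, so $G/R$ is a quotient of $(M,\circ)$. Therefore $G\in\X$.
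\end{proof}

\section{Construction of the examples}\label{sec:construction}

Fix a group $X$. An \emph{$X$-system} $(\Gamma,\Omega,\omega,J)$ consists of
\begin{itemize}
\item a group $\Gamma=R\rtimes X$ with $R$ soluble, whose projection onto $X$ is denoted by $\pi$;
\item a finite $\Gamma$-set $\Omega$, not necessarily faithful, and a point $\omega\in\Omega$ fixed by $X$;
\item a subgroup $J\le\Gamma$ which is transitive on $\Omega$ and contains a complement to $R$ in $\Gamma$.
\end{itemize}
The \emph{type} of the system is the subgroup $\pi(J_\omega)$ of $X$. The system is \emph{regular} if $J_\omega=1$.

The first lemma is a variant of the familiar construction of skew braces from exact factorizations \cite{SV}.

\begin{lem}\label{lem:brace}
A regular $X$-system yields a skew brace with additive group $R$ and multiplicative group
$$
 G=\{(a,j)\in\Gamma_\omega\times J:\pi(a)=\pi(j)\}\simeq\bigl(R_\omega\times(J\cap R)\bigr)\rtimes X.
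$$
The corresponding regular action of $G$ on $R$ is given by $x\mapsto axj^{-1}$.
\end{lem}

\begin{proof}
The map $x\mapsto axj^{-1}=(aj^{-1})(jxj^{-1})$ belongs to $\Hol(R)$, and these maps define an action of $G$. Since $J$ is regular on $\Omega$, every element of $\Gamma$ is uniquely of the form $aj^{-1}$ with $a\in\Gamma_\omega$ and $j\in J$. Such an element lies in $R$ exactly when $\pi(a)=\pi(j)$. Hence $G$ is regular on $R$. The natural map $G\to X$ has kernel $R_\omega\times(J\cap R)$. It is a split epimorphism because both $\Gamma_\omega$ and $J$ contain complements to $R$.
\end{proof}

We enlarge systems in the following way. Let $M$ be a soluble group on which $X$ acts by automorphisms, and let $\Gamma$ act on $M$ through $\pi$. Then $\Gamma$ acts on the group $M^\Omega$ of all functions $\Omega\to M$ by
\begin{equation}\label{eq:function-action}
 (\gamma f)(\gamma\alpha)=\gamma\bigl(f(\alpha)\bigr).
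\end{equation}
Put $\widetilde R=M^\Omega\rtimes R$ and $\widetilde\Gamma=M^\Omega\rtimes\Gamma=\widetilde R\rtimes X$. This group acts on $\widetilde\Omega=M\times\Omega$ by
\begin{equation}\label{eq:wreath-action}
 (f,\gamma)(m,\alpha)=\bigl(f(\gamma\alpha)\,\gamma(m),\ \gamma\alpha\bigr),
\end{equation}
and $X$ fixes $\widetilde\omega=(1,\omega)$. An \emph{extension by $M$} of the given system is a system $(\widetilde\Gamma,\widetilde\Omega,\widetilde\omega,\widetilde J)$ such that the projection $\widetilde\Gamma\to\Gamma$ restricts to a split epimorphism $\widetilde J\to J$. Note that the splitting already provides a complement to $\widetilde R$ inside $\widetilde J$.

The next lemma is the Kaloujnine--Krasner embedding \cite{KK} in this language.

\begin{lem}\label{lem:regular}
If $J_\omega$ is soluble, then the system has a regular extension by $M=J_\omega$, with $X$ acting trivially on $M$. In this extension $\widetilde J\simeq J$.
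\end{lem}

\begin{proof}
Choose $t_\alpha\in J$ with $t_\alpha\omega=\alpha$ and $t_\omega=1$. For $j\in J$ define $f_j\in M^\Omega$ by
\begin{equation}\label{eq:KK}
 f_j(j\alpha)=t_{j\alpha}^{-1}\,j\,t_\alpha.
\end{equation}
Then $f_{jk}(jk\alpha)=f_j(jk\alpha)f_k(k\alpha)$, that is, $f_{jk}=f_j\cdot(jf_k)$. So $\widetilde J=\{(f_j,j):j\in J\}$ is a subgroup isomorphic to $J$. The element $(f_j,j)$ sends $\widetilde\omega$ to $(t_{j\omega}^{-1}j,j\omega)$, and this defines a bijection $J\to\widetilde\Omega$.
\end{proof}

The following step lowers the type of a system while keeping $J\cap R$ under control.

\begin{lem}\label{lem:step}
Suppose that the type $Y$ of the system acts transitively by affine maps on an $\F_p$-space $V$, and let $Y_0$ be the stabilizer of $0$. Then the system has an extension of type $Y_0$ by an elementary abelian $p$-group, such that $\widetilde J\cap\widetilde R\simeq D\times(J\cap R)$ with $D$ abelian.
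\end{lem}

\begin{proof}
Write the action as $y\st v=yv+c(y)$. Then $c:Y\to V$ is a surjective cocycle and $Y_0=c^{-1}(0)$. Let $\Sigma=X/Y$, let $o\in\Sigma$ be the trivial coset, and choose representatives $t_\sigma\in\sigma$ with $t_o=1$. Take for $M$ the induced module
$$
 M=\Ind_Y^XV=\bigoplus_{\sigma\in\Sigma}t_\sigma V=V\oplus V',
 \qquad V'=\bigoplus_{\sigma\ne o}t_\sigma V.
$$
Both $V$ and $V'$ are $Y$-submodules. Let $X$ act on $M^\Sigma$ as in \eqref{eq:function-action}. Since $xt_\sigma V'=t_{x\sigma}V'$ for $x\in X$, the subspace
$$
 D=\{d\in M^\Sigma: d(\sigma)\in t_\sigma V'\text{ for all }\sigma\in\Sigma\}
$$
is $X$-invariant. For $x\in X$ put $s(x,\sigma)=t_{x\sigma}^{-1}xt_\sigma\in Y$, and define $f_x\in M^\Sigma$ by
$$
 f_x(x\sigma)=t_{x\sigma}\,c\bigl(s(x,\sigma)\bigr).
$$
For $x,z\in X$ we have $s(xz,\sigma)=s(x,z\sigma)s(z,\sigma)$. The cocycle identity for $c$ then gives
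$$
 f_{xz}(xz\sigma)=t_{xz\sigma}\,c\bigl(s(x,z\sigma)\bigr)+x\,t_{z\sigma}\,c\bigl(s(z,\sigma)\bigr)
 =(f_x+xf_z)(xz\sigma).
$$
Thus $f_{xz}=f_x+xf_z$. Moreover $f_y(o)=c(y)$ for $y\in Y$.

The map $\Omega\to\Sigma$ given by $j\omega\mapsto\pi(j)Y$, for $j\in J$, is a well-defined $J$-equivariant surjection. Composition with it identifies $M^\Sigma$ with a $J$-submodule of $M^\Omega$. Therefore
$$
 \widetilde J=\{(d+f_{\pi(j)},\,j): d\in D,\ j\in J\}
$$
is a subgroup of $\widetilde\Gamma$, and $j\mapsto(f_{\pi(j)},j)$ splits its projection onto $J$. Since $f_1=0$ and $J\cap R$ acts trivially on $M^\Sigma$, we have $\widetilde J\cap\widetilde R=D\times(J\cap R)$.

Let $j\in J_\omega$ and $y=\pi(j)$. By \eqref{eq:wreath-action}, the element $(d+f_y,j)$ sends $(0,\omega)$ to
$$
 \bigl(c(y)+d(o),\ \omega\bigr).
$$
Here $c(y)$ ranges over $V$ and, independently, $d(o)$ ranges over $V'$. So the orbit of $(0,\omega)$ contains $M\times\{\omega\}$. As $J$ is transitive on $\Omega$, the group $\widetilde J$ is transitive on $\widetilde\Omega$. Finally, $(0,\omega)$ is fixed exactly when $c(y)=0$ and $d(o)=0$. Hence the new type is $Y_0$.
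\end{proof}

\begin{lem}\label{lem:actions}
Let $Y\in\X$ and let $p$ be a prime dividing $|Y|$. If $p=2$ or $Y$ is soluble, then $Y$ acts transitively by affine maps on some non-zero $\F_p$-space.
\end{lem}

\begin{proof}
Let $Y_1$ be the smallest normal subgroup of $Y$ of index prime to $p$, and let $Y_1/Y_2$ be a chief factor of $Y$. Its order is divisible by $p$. We may assume that $Y_2=1$.

If $Y_1$ is abelian, it is an elementary abelian $p$-group, and it has a complement in $Y$ by the Schur--Zassenhaus theorem. Then $Y$ acts on $Y_1$, with $Y_1$ acting by translations and the complement by conjugation.

Otherwise $p=2$ and $Y_1=T_1\times\dots\times T_r\simeq L^r$. Since $|N_Y(T_1):Y_1|$ is odd and $|\Out(L)|=2$, the group $N_Y(T_1)$ induces only inner automorphisms on $T_1$. Identify each $T_i$ with $T_1$ by means of a transversal for $N_Y(T_1)$ in $Y$. Conjugation then gives a homomorphism $Y\to\Inn(T_1)\wr\Sym(r)\simeq\widehat L\wr\Sym(r)$, which maps $Y_1$ onto the base group. As in \cite{Byott2024}, this wreath product acts affinely on $E^r$, and its base group is transitive.
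\end{proof}

\begin{theo}\label{thm:existence}
For every $X\in\X$ there is a finite skew brace $B$ such that $(B,+)$ is soluble of Fitting length at most $3$ and $(B,\circ)\simeq H\rtimes X$ with $H$ soluble.
\end{theo}

\begin{proof}
Start from the system with $\Gamma=J=X$ and $|\Omega|=1$. Apply Lemmas~\ref{lem:actions} and~\ref{lem:step} with $p=2$ until the type has odd order. We obtain a system $(\Gamma,\Omega,\omega,J)$ in which $R$ is a $2$-group, $J\cap R$ is abelian, and the type $Y$ has odd order. Since $Y\in\X$, it is soluble.

For each prime $p$ dividing $|Y|$, start again from this last system and apply the two lemmas with $p$ until the type has order prime to $p$. This gives a system $(\Gamma_p,\Omega_p,\omega_p,J_p)$ with the following properties:
\begin{itemize}
\item $\Gamma_p=P_p\rtimes\Gamma$, where $P_p$ is a $p$-group;
\item there is an equivariant surjection $\Omega_p\to\Omega$, sending $\omega_p$ to $\omega$, whose fibres have $p$-power size;
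\item $J_p\to J$ is a split epimorphism, and $J_p\cap P_pR$ is abelian;
\item the type is a $p'$-subgroup of $Y$.
\end{itemize}
Let $\Gamma^*$, $\Omega^*$ and $J^*$ be the fibre products of the $\Gamma_p$ over $\Gamma$, of the $\Omega_p$ over $\Omega$, and of the $J_p$ over $J$. (If $Y=1$, these are just $\Gamma$, $\Omega$ and $J$.) Then
$$
 \Gamma^*=R^*\rtimes X,\qquad R^*=\Bigl(\prod_pP_p\Bigr)\rtimes R,
$$
and $X$ fixes $\omega^*=(\omega_p)_p$. The map $J^*\to J$ is a split epimorphism, and $J^*$ maps onto each $J_p$. Hence the preimage of $J_\omega$ in $J^*$ is transitive on the fibre of each $\Omega_p$ over $\omega$. These fibres have pairwise coprime sizes, so it is transitive on their product. Thus $J^*$ is transitive on $\Omega^*$, and $(\Gamma^*,\Omega^*,\omega^*,J^*)$ is an $X$-system.

Its type is a subgroup of $Y$ whose order is prime to every $p$ dividing $|Y|$, so it is trivial. The stabilizer $S=J^*_{\omega^*}$ therefore lies in $J^*\cap R^*$. This group embeds in $\prod_p(J_p\cap P_pR)$, or equals $J\cap R$ if $Y=1$, so $S$ is abelian. Lemmas~\ref{lem:regular} and~\ref{lem:brace} now give a skew brace with multiplicative group of the required form and with additive group
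$$
 S^{\Omega^*}\rtimes\Bigl(\Bigl(\prod_pP_p\Bigr)\rtimes R\Bigr).
$$
All three factors are nilpotent.
\end{proof}

For $X=L$, Lemma~\ref{lem:regular} alone recovers the example of \cite{DFT}. We describe it in the form needed later. Write $F=\F_7\rtimes\mu$, where $\mu\le\F_7^\times$ has order $3$, and put
$$
 U=\F_7^E,\qquad W=\Bigl\{w\in\mu^E:\prod_{e\in E}w(e)=1\Bigr\},\qquad N_0=U\rtimes(W\rtimes E).
$$
Applied to the $L$-system $(\AGL(E),E,0,\widehat L)$, the lemma gives a subgroup $J_0\simeq L$ of
$$
 \Lambda=F^E\rtimes\AGL(E)=(U\rtimes\mu^E)\rtimes\AGL(E)
$$
which is regular on $F\times E$. The product of the $\mu$-coordinates is a homomorphism $\Lambda\to\mu$. Its kernel is $\Lambda_0=N_0\rtimes L$, and it contains $J_0$ because $J_0$ is perfect. So $(\Lambda_0,F\times E,(1,0),J_0)$ is a regular $L$-system. Let $A_0$ be the stabilizer of $(1,0)$ in $\Lambda_0$, and let $B_0$ be the skew brace given by Lemma~\ref{lem:brace}. It is a counterexample of order $|N_0|=|A_0|=n_0$.

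\section{Orders of the examples}\label{sec:orders}

A counterexample is \emph{minimal} if none of its proper subbraces is a counterexample. In the next three lemmas $B$ is a minimal counterexample, $N=(B,+)$, $G=(B,\circ)$ and $\Gamma=N\rtimes_\lambda G$. A \emph{$\Gamma$-chief factor of $N$} is a chief factor of $\Gamma$ lying inside $N$. We write $\Delta$ for the normal subgroup of $\Gamma$ generated by its $7$-elements. The first lemma is essentially \cite[Theorem~3.2]{Byott2024}.

\begin{lem}\label{lem:minimal}
Let $M$ be a maximal invariant subgroup of $N$, and let $K$ be the kernel of the action \eqref{eq:quotient-action}. Then $|N/M|=2^{3r}$ for some $r\ge1$, and the linear action of $G/K$ on $N/M$ is faithful. There is a normal subgroup $R\geq K$ of $G$ with $R/K\simeq L^r$, and both $K$ and $G/R$ are soluble. Moreover, every nilpotent quotient of $N$ is a $2$-group, and $N=[N,\Delta]\le\Delta$.
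\end{lem}

\begin{proof}
Choose $R$ as in the proof of Theorem~\ref{thm:factors}. By minimality $(M,\circ)$ is soluble, and hence so are $K$ and $G/R$. Thus $R/K$ is insoluble, and case (2) of Proposition~\ref{prop:affine} holds.

If $N$ has a non-trivial $p$-quotient, then $O^p(N)$ lies in a maximal invariant subgroup, so $p=2$. If $[N,\Delta]\ne N$, we may choose $M$ to contain $[N,\Delta]$. Then every $7$-element of $G$ acts trivially on $N/M$ in the linear action, which contradicts the faithful action of $R/K$.
\end{proof}

\begin{lem}\label{lem:dimension}
Let $V$ be a $\Gamma$-chief factor of $N$ of order $p^d$ on which $N$ acts non-trivially. Then $d\ge7$. If $p=d=7$, then $N/C_N(V)$ is a $2$-group.
\end{lem}

\begin{proof}
Assume that $d\le6$ or $p=d=7$. Let $k$ be the algebraic closure of $\F_p$. The module $V\otimes k$ is semisimple for $\Gamma$, and hence for $\Delta$. Recall that $N\le\Delta$. Choose an irreducible $\Delta$-summand $V_1$ on which $N$ acts non-trivially, and use bars for images in $\GL(V_1)$. Since $N=[N,\Delta]$, the group $\overline N$ is not central in $\overline\Delta$.

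Suppose that $\overline\Delta$ is primitive on $V_1$. Then its abelian normal subgroups consist of scalars. Let $Q\le\overline N$ be minimal among the non-central normal subgroups of $\overline\Delta$. Then $Q$ is non-abelian and, being soluble, has central derived subgroup. By minimality $Q$ is a $q$-group for some prime $q$, and $Q/Z(Q)$ is a chief factor of $\overline\Delta$. Also $q\ne p$, by irreducibility. Commutators define a non-degenerate $\overline\Delta$-invariant alternating form on $Q/Z(Q)$. So $|Q/Z(Q)|=q^{2m}$, and every irreducible $Q$-summand of $V_1$ has dimension $q^m$. Our assumption on $d$ gives $q^m\in\{2,3,4,5\}$, and accordingly $|\Sp_{2m}(q)|$ is $6$, $24$, $720$ or $120$. Hence every $7$-element of $\overline\Delta$ centralizes $Q/Z(Q)$ and $Z(Q)$. By coprime action it centralizes $Q$. Then $Q$ is central, a contradiction.

Thus $\Delta$ permutes transitively the $t>1$ summands of a direct decomposition of $V_1$. As $\Delta$ is generated by $7$-elements, $t\ge7$. Hence $t=d=p=7$, and $V_1=V\otimes k$ is a sum of seven lines. The image of $N$ in $\Sym(7)$ is normal in a transitive group of prime degree, so it is trivial or transitive. If it is transitive then, being soluble, it has a characteristic subgroup of order $7$. The image of $\Delta$ then lies in $\AGL_1(7)$ and is generated by $7$-elements, so it has order $7$. This gives a quotient of $N$ of order $7$, contrary to Lemma~\ref{lem:minimal}. Therefore $N$ fixes all seven lines. So $N/C_N(V)$ is abelian, and it is a $2$-group by Lemma~\ref{lem:minimal}.
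\end{proof}

To pass from $7^7$ to $7^8$ we compare determinants in the two groups of $B$. This idea is due to Damele \cite{Damele}, who applied it when the Sylow $3$- and $7$-subgroups of $N$ are normal. We need it without that hypothesis.

Let a group $Y$ act on a soluble group $A$. Choose a $Y$-invariant subnormal series of $A$ with elementary abelian factors. For $y\in Y$, let $\delta_A(y)$ be the product of the determinants of $y$ on those factors which are $7$-groups. By the Jordan--H\"older theorem for groups with operators, the character $\delta_A:Y\to\F_7^\times$ does not depend on the series. In particular it is compatible with restriction to subgroups of $Y$. For a $Y$-invariant subgroup $A_1$ of $A$ we have
\begin{equation}\label{eq:delta}
 \delta_A=\delta_{A_1}\delta_{A/A_1}\quad\text{if }A_1\trianglelefteq A,
 \qquad
 \delta_A=\delta_{A_1}\quad\text{if }7\nmid|A:A_1|.
\end{equation}
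For the second formula, intersect a $Y$-invariant normal series of $A$ with $A_1$. Since $A_1$ contains a Sylow $7$-subgroup of $A$, it covers every factor which is a $7$-group.

\begin{lem}\label{lem:determinant}
There is a $\Gamma$-chief factor $V$ of $N$, of order a power of $7$, such that $N/C_N(V)$ is not a $2$-group.
\end{lem}

\begin{proof}
Suppose not, and let $C$ be the intersection of the centralizers in $N$ of all $\Gamma$-chief factors of $N$ of $7$-power order. Then $C$ is invariant and $N/C$ is a $2$-group. All chief factors of $C$ of $7$-power order are central, so $C$ has a normal $7$-complement $C_0$, which is again invariant. Since $7$ divides $|G|=|N|$, Lemma~\ref{lem:minimal} gives $C\ne N$. Put $S=(C,\circ)$ and $S_0=(C_0,\circ)$. Then $S$ is soluble, $|G:S|$ is a power of $2$, and $|S:S_0|$ is a power of $7$. Below, actions on additive groups are through $\lambda$, and actions on multiplicative groups are by conjugation.

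We claim that every subbrace $D$ with $C_0\subseteq D\subseteq C$ satisfies
\begin{equation}\label{eq:two-deltas}
 \delta_{(D,+)}=\delta_{(D,\circ)}\qquad\text{on }S_0.
\end{equation}
For $D=C_0$ both sides are trivial. Otherwise choose a maximal invariant subgroup $D_1\supseteq C_0$ of the skew brace $D$. Then $V=(D,+)/D_1$ is an $\F_7$-space. By Proposition~\ref{prop:affine}, the affine group induced on $V$ by $(D,\circ)$ contains all translations. Let $K_1$ be the kernel of this action, and let $T$ be the preimage of the group of translations. There are $S_0$-equivariant isomorphisms $T/K_1\simeq V$ and $(D,\circ)/T\simeq(D_1,\circ)/K_1$. Hence $\delta_{(D,\circ)}=\delta_V\,\delta_{(D_1,\circ)}$. Since also $\delta_{(D,+)}=\delta_V\,\delta_{(D_1,+)}$, the claim follows by induction.

Take $K$ and $R$ as in Lemma~\ref{lem:minimal}, and consider the character
$$
 \chi=\delta_N\,\delta_K^{-1}\,\delta_{G/R}^{-1}:G\longrightarrow\F_7^\times.
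$$
Put $I=(S\cap R)K/K$. As $S$ contains a Sylow $7$-subgroup of $G$, equations \eqref{eq:delta} and \eqref{eq:two-deltas} give, on $S_0$,
$$
 \delta_N=\delta_{(C,+)}=\delta_S=\delta_{S\cap K}\,\delta_I\,\delta_{SR/R}=\delta_K\,\delta_I\,\delta_{G/R}.
$$
Thus $\chi=\delta_I$ on $S_0$.

Now $S_0$ contains a Sylow $3$-subgroup $P$ of $G$. The Sylow $3$-subgroup $P\cap K$ of $K$ acts trivially on $I$, so $\chi$ is trivial on it. The character $\chi^2$ takes values in a group of order $3$, so it is trivial on $K$. Since $R/K$ is perfect, $\chi^2$ is trivial on $R$.

On the other hand, $I$ is a soluble subgroup of $L^r$ of order divisible by $21^r$. Each of its $r$ projections is a proper subgroup of $L$ of order divisible by $21$, so $I\simeq F^r$. The group $P\cap R$ maps onto a Sylow $3$-subgroup of $I$. It therefore contains an element $y$ whose image is $(y_1,1,\dots,1)$ with $y_1$ of order $3$. Then $\chi(y)=\delta_I(y)$ has order $3$, a contradiction.
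\end{proof}

\begin{theo}\label{thm:order}
The order of every counterexample is divisible by $n_0$, and its additive group has Fitting length at least $3$.
\end{theo}

\begin{proof}
Both conclusions pass from a subbrace to the whole skew brace, so we may assume that $B$ is minimal. By Lemma~\ref{lem:minimal}, $N$ has a $\Gamma$-chief factor of order $2^{3r}$, and $3$ divides $|N|$. If $N$ centralized all its $\Gamma$-chief factors of $3$-power order, it would have a normal $3$-complement, contrary to Lemma~\ref{lem:minimal}. By Lemma~\ref{lem:dimension}, one of these factors thus has order at least $3^7$. By the same lemma, the factor given by Lemma~\ref{lem:determinant} has order at least $7^8$. Hence $n_0$ divides $|N|$.

The Fitting subgroup $\Fit(N)$ centralizes every $\Gamma$-chief factor of $N$. If $N/\Fit(N)$ were nilpotent, it would be a $2$-group, contrary to Lemma~\ref{lem:determinant}.
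\end{proof}

\section{The smallest examples}\label{sec:smallest}

Let $B$ be a counterexample of order $n_0$. It is minimal by Theorem~\ref{thm:order}, and we keep the notation $N$, $G$, $\Gamma$, $M$, $K$ of Lemma~\ref{lem:minimal}. Here $r=1$, so $G/K\simeq L$ and $|K|=3^6\cdot7^7$. We also use the notation introduced at the end of Section~\ref{sec:construction}. We regard $\Lambda$ as a subgroup of $\AGL(U)$, with $\mu^E$ acting diagonally on the standard basis $(u_e)_{e\in E}$ of $U$ and $\AGL(E)$ permuting it. Let $Z\simeq\F_7^\times$ be the group of scalar maps of $U$.

\begin{lem}\label{lem:additive}
We have $N\simeq N_0$. This group has trivial centre, and $\Aut(N_0)=\Lambda Z$, in which $\Lambda$ has index $2$.
\end{lem}

\begin{proof}
By the proof of Theorem~\ref{thm:order}, a $\Gamma$-chief series of $N$ has exactly three factors, of orders $2^3$, $3^7$ and $7^8$. Let $U_1$ be the centralizer in $N$ of the last one. The group $N/U_1$ has order prime to $7$. It is not a $2$-group by Lemma~\ref{lem:determinant}, and it has even order by Lemma~\ref{lem:minimal}. So $|U_1|=7^8$, and $U_1$ is a minimal normal subgroup of $\Gamma$ with $C_N(U_1)=U_1$. Hence
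$$
 N=U_1\rtimes(W_1\rtimes E_1),
$$
where $W_1$ and $E_1$ are elementary abelian of orders $3^7$ and $2^3$, and $W_1E_1$ is faithful on $U_1$. As $N$ has no quotient of order $3$, we have $W_1=[W_1,E_1]$.

The space $U_1$ is a sum of weight spaces for $W_1$, and these are permuted transitively by $\Gamma$. The weights generate the character group of $W_1$, so there are at least seven of them. Their number divides $8$, so there are eight, each of multiplicity one. The group $E_1\simeq N/M$ permutes them non-trivially, in orbits of equal length. Its point stabilizers therefore form a $\Gamma$-invariant set of at most four proper subspaces of $N/M$. Since $\Gamma$ induces the full group $\GL_3(2)$ on $N/M$, these subspaces are zero, and $E_1$ permutes the weights regularly.

Taking the $E_1$-orbit of a weight vector as a basis, we may identify $U_1$ with $U$, $E_1$ with $E$, and $W_1$ with a subgroup of $\mu^E$. Then $W_1=[W_1,E]\le W$, and equality holds by orders. Thus $N\simeq N_0$.

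Put $Q=WE$. Since $Q$ is faithful on $U$ and $C_U(Q)=0$, the centralizer of $N_0$ in $\AGL(U)$ is trivial. By the Schur--Zassenhaus theorem, every automorphism of $N_0$ normalizes $Q$ after composition with an inner automorphism induced by $U$. It is then determined by its restriction to $U$. Hence $\Aut(N_0)=U\rtimes N_{\GL(U)}(Q)$. An element of $N_{\GL(U)}(Q)$ normalizes $W$, so it is monomial. Its permutation part normalizes $E$, and so lies in $\AGL(E)$. The permutation matrices from $\AGL(E)$ do normalize $Q$. A diagonal matrix normalizes $Q$ exactly when all ratios of its entries lie in $\mu$, that is, when it lies in $\mu^EZ$. This gives $\Aut(N_0)=\Lambda Z$, and $|\Lambda\cap Z|=3$.
\end{proof}

From now on we identify $N$ with $N_0=\Inn(N_0)\le\Lambda$ and write it multiplicatively; thus $M=UW$. The holomorph of $N$ is the group of pairs $(\alpha,\beta)\in\Aut(N)^2$ with $\alpha\beta^{-1}\in N$, acting by $x\mapsto\alpha x\beta^{-1}$. For $g\in B$, the map $x\mapsto g\circ x$ is the pair $(\eta_g,\lambda_g)$ determined by
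\begin{equation}\label{eq:eta}
 g=\eta_g\lambda_g^{-1}.
\end{equation}
We identify $G$ with the regular subgroup formed by these pairs. Regular subgroups which are conjugate in $\Hol(N)$ are conjugate under the point stabilizer $\Aut(N)$, so they define isomorphic skew braces. Interchanging the two coordinates amounts to conjugating by the inversion map of $N$, and it replaces $B$ by a skew brace isomorphic to $B^{\op}$.

\begin{prop}\label{prop:shape}
After conjugating in $\Hol(N)$, and possibly interchanging the coordinates, we have
$$
 G=\{(a,j)\in A_0\times J: aj^{-1}\in N\},
$$
where $J$ is a complement to $F^E$ in $F^E\rtimes\widehat L$ which is regular on $F\times E$.
\end{prop}

\begin{proof}
Since $|K|$ is odd and $G/K\simeq L$, the group $G$ has no subgroup of index $2$. So $G\le\Lambda\times\Lambda$. The images of $\eta(K)$ and $\lambda(K)$ in $\AGL(E)$ have trivial linear part and odd order, and hence are trivial. Thus the images $L_1$ and $L_2$ of $\eta(G)$ and $\lambda(G)$ are complements to $E$. By \eqref{eq:eta} we have $E\subseteq L_1L_2$, so $\AGL(E)=L_1L_2$. A group is never the product of two conjugate proper subgroups. Interchanging the coordinates if necessary, and conjugating by an element of $E\times E$, we may therefore assume that $L_1=L$ and $L_2=\widehat L$.

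We have $K\le F^E\times F^E$. Put $K_7=K\cap(U\times U)$, a group of order $7^7$. Then $K/K_7$ is a $6$-dimensional $G$-submodule of $\mu^E\times\mu^E$, which is the sum of the permutation modules over $\F_3$ for the actions of $L$ and $\widehat L$ on $E$. The orbit lengths are prime to $3$, so these two modules split into summands of dimensions $1,1,6$ and $1,7$. The summand of dimension $6$ is
$$
 W_0=\{w\in W:w(0)=1\}.
$$
It is irreducible even for a subgroup of order $7$, since $3$ is a primitive root modulo $7$. On the summand of dimension $7$, such a subgroup has constituents of dimensions $1$ and $6$. If this summand were reducible for the perfect group $\widehat L$, it would have a trivial submodule or quotient. This is impossible, as it complements the constants in a transitive permutation module. Consequently
\begin{equation}\label{eq:K3}
 K/K_7=W_0\times1.
\end{equation}

Let $U_\eta$ and $U_\lambda$ denote $U$ with $G$ acting through $\eta$ and $\lambda$. By \eqref{eq:eta}, the group $S=(M,\circ)$ consists of those $g$ for which $\eta_g$ and $\lambda_g$ have the same image in $\AGL(E)$. Equivalently, the image of $\lambda_g$ fixes $0$. The line $\langle u_0\rangle$ affords a character $\chi_1$ of $G$ in $U_\eta$ and a character $\chi_2$ of $S$ in $U_\lambda$, and $U_\lambda=\Ind_S^G\chi_2$. By \eqref{eq:K3}, $\chi_1$ is trivial on $K$, and hence on $G$. As $s$ ranges over $S$, the element $\eta_s\lambda_s^{-1}$ ranges over $UW$, and its linear part acts on $u_0$ by $\chi_1(s)\chi_2(s)^{-1}$. So $\chi_2\ne1$, and by Frobenius reciprocity $U_\lambda$ has no non-zero trivial quotient.

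By \eqref{eq:K3}, $U_\lambda$ is a module for $G/K\simeq L$. The group $L$ acts trivially on every $\F_7L$-module of dimension at most $2$, because $\SL_2(7)$ has only one involution. Hence $U_\lambda$ has no quotient of dimension $1$ or $2$.

Write $U_\eta=\langle u_0\rangle\oplus U_0$, where $U_0=\langle u_e:e\ne0\rangle$. The group $W_0$ acts on these seven vectors by distinct non-trivial characters, and $G$ permutes the seven lines transitively. So $U_0$ is irreducible and $K$ acts non-trivially on it, whereas $K$ acts trivially on $\langle u_0\rangle\oplus U_\lambda$. Now $K_7$ is a $7$-dimensional submodule of $U_\eta\oplus U_\lambda$. If its projection to $U_0$ were zero, then $K_7\cap U_\lambda$ would have codimension $1$ or $2$ in $U_\lambda$, which we have excluded. So $K_7\simeq U_0$, and the projection of $K_7$ to $\langle u_0\rangle\oplus U_\lambda$ is zero. That is, $K_7=U_0\times1$.

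By \eqref{eq:K3}, $\lambda(K)$ is a $7$-group, so $\lambda(K)=\lambda(K_7)=1$. Thus $J=\lambda(G)$ is a complement to $F^E$ in $F^E\rtimes\widehat L$, and $\eta$ is injective. The chief factors $K_7$ and $K/K_7$ are non-central, so $G$ is perfect. Hence $\eta(G)$ and $J$ lie in $\Lambda_0$. Evaluation at $0$ is a homomorphism $F^E\rtimes L\to F$, and it too must be trivial on $\eta(G)$. So $\eta(G)\le A_0$, with equality by orders. The description of $G$ follows, again by orders. Finally \eqref{eq:eta} gives $N\subseteq A_0J$, so $\Lambda_0=A_0N=A_0J$. Thus $J$ is transitive on the $168$ points of $F\times E$, and hence regular.
\end{proof}

\begin{theo}\label{thm:unique}
Every counterexample of order $n_0$ is isomorphic to exactly one of $B_0$ and $B_0^{\op}$.
\end{theo}

\begin{proof}
Put $G$ in the form of Proposition~\ref{prop:shape}, and write $J=\{(f_j,j):j\in\widehat L\}$. On the stabilizer of $0$ in $\widehat L$, the map $\varphi(s)=f_s(0)$ is a homomorphism into $F$. It is an isomorphism, because $J$ is regular. Let $(t_e)_{e\in E}$ be the transversal used to define $J_0$. After conjugating $J$ by the element $e\mapsto f_{t_e}(e)$ of $F^E$, we have $f_{t_e}(e)=1$ for all $e$. The identity $f_{jk}=f_j\cdot(jf_k)$, applied to both sides of $jt_e=t_{je}(t_{je}^{-1}jt_e)$, then gives
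$$
 f_j(je)=\varphi(t_{je}^{-1}\,j\,t_e).
$$
By \eqref{eq:KK}, $J_0$ has the same form, for a possibly different isomorphism $\varphi$. Since $\Aut(F)=\AGL_1(7)$, conjugation by constant functions and by elements of $Z$ composes $\varphi$ with an arbitrary automorphism of $F$. Hence the original group $J$ satisfies $\beta J\beta^{-1}=J_0$ for some $\beta\in F^EZ$.

As $8$ is prime to $3$, the group $\mu^E$ is the product of $W$ and the constant functions. So $F^EZ=MZ$, and $\beta=m\zeta$ with $m\in M$ and $\zeta\in Z$. The group $Z$ normalizes $A_0$. Therefore $(\zeta,m\zeta)\in\Hol(N)$ conjugates $G$ to the regular subgroup which defines $B_0$ in Lemma~\ref{lem:brace}. Allowing for the interchange of coordinates, $B$ is isomorphic to $B_0$ or to $B_0^{\op}$.

The map $\lambda$ of $B_0$ has kernel of order $3^6\cdot7^7$. The corresponding map of $B_0^{\op}$ is $\eta$, which is injective. Hence the two skew braces are not isomorphic.
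\end{proof}

We can now assemble the results. In (A), the implication (i)$\Rightarrow$(ii) follows from Theorem~\ref{thm:factors}, since $\X$ is closed under taking sections. The implication (ii)$\Rightarrow$(iii) is Theorem~\ref{thm:existence}, and (iii)$\Rightarrow$(i) is clear. Theorem~\ref{thm:order} gives the last assertion of (A) and the necessity of the condition in (B). Conversely, if $n=kn_0$, then the direct product of $B_0$ with the trivial skew brace on a cyclic group of order $k$ is a counterexample of order $n$. Finally, the example of \cite{DFT} has order $n_0$, so (C) follows from Theorem~\ref{thm:unique}. The proof of the Main Theorem is complete.

\end{document}
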